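\documentclass[11pt,twoside]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\Z{\mathbb{Z}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{Squares in Generalized Arithmetic Progressions\\ via Residue Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming the Uniformity Conjecture, Shkredov and Solymosi bounded the number of squares in a generalized arithmetic progression. We give a short proof of their bound, in its general form, by sorting the squares into residue classes and counting quadruples. The same count gives a power saving over their bounds for higher powers in arithmetic progressions.
\end{abstract}

\section{Introduction}

This note gives a short proof of a theorem of Shkredov and Solymosi \cite{SS} on squares in generalized arithmetic progressions. Like them, we assume the Uniformity Conjecture, which Caporaso, Harris and Mazur \cite{CHM} deduced from the Bombieri--Lang conjecture. A proof of the latter has recently been announced (see \cite[Section 1.4]{Tu}), but we do not rely on the announcement. All theorems below are conditional on Conjecture \ref{conj}.

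Rudin \cite{Ru} conjectured that an arithmetic progression of length $N$ contains $O(N^{1/2})$ squares. Unconditionally, Bombieri, Granville and Pintz \cite{BGP} proved the bound $N^{2/3+o(1)}$, and Bombieri and Zannier \cite{BZ} lowered it to $N^{3/5+o(1)}$. Kravatskiy \cite{Kr} has derived Rudin's conjecture from the $abc$ conjecture. These results concern progressions of dimension one. In higher dimensions we prove the following statement, which is \cite[Theorem 1]{SS} with $7^d$ in place of $8^d$.

\begin{theorem}\label{t:main}
Suppose that $H=P_1+\dots+P_d$ is a proper generalized arithmetic progression with $|P_j|\gg |H|^{1/d}$ for all $j$. Then every set $A$ of squares satisfies
\[
|A\cap H|\ll 7^d\,|H|^{\frac34-\frac{3}{32d+4}} .
\]
The case $d=1$ reads $|A\cap P|\ll |P|^{2/3}$ for every arithmetic progression $P$.
\end{theorem}

Theorem \ref{t:general} below recovers the more general \cite[Theorem 10]{SS}, with a weaker condition on the sides and without assuming that $H$ is proper.

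The idea is as follows. Four squares whose coordinates in $H$ agree modulo $t^2$ become, after division by $t^2$, four rational squares whose differences lie in a small set. The conjecture limits the number of such quadruples. The pigeonhole principle produces many of them, and does so for every $t$ in a dyadic range.

Sorting squares into residue classes and summing over the modulus is in the spirit of \cite{BGP}. Cilleruelo and Granville \cite[Section 3]{CG} used it with the Uniformity Conjecture to obtain $O(N^{5/7})$ in dimension one. From \cite{SS} we take the curve attached to four squares, the use of square multipliers, and the grouping by a greatest common divisor. The proof in \cite{SS} combines these with an incidence lemma and Burgess' shifting method. It first makes $H+H$ proper, then builds shrunken and enlarged copies of $H$, and counts coprime pairs asymptotically by M\"obius inversion. None of these steps is needed here. Since we work with residue classes, it is enough to count the solutions of one linear congruence in a complete residue system.

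In Section \ref{s:higher} we apply the same count to $Q_k(N)$, the largest number of $k$th powers in an arithmetic progression of length $N$.

\begin{theorem}\label{t:higher}
We have $Q_3(N)\ll N^{3/5}$, and $Q_k(N)\ll_k N^{\frac12-\frac1{4k+2}}$ for $k\ge4$.
\end{theorem}

The corresponding bounds in \cite[Theorems 2 and 15]{SS} are $N^{2/3}$ and $N^{1/2}$, each divided by a factor $N^{o(1)}$, and their proofs use Sanders' work on the Freiman--Ruzsa theorem. Under a different hypothesis, the $abc$ conjecture, Croot, Mao and Yip \cite{CMY} have the nearly sharp bound $N^{1/k+o(1)}$ for $k\ge4$. We do not treat the results of \cite{SS} on additive energy, on general sets of small doubling, or on sums and products.

\section{Definitions}

Let $P_1,\dots,P_d\subset\Z$ be arithmetic progressions of lengths $n_1,\dots,n_d$, with non-zero differences. Their sumset $H=P_1+\dots+P_d$ is a \emph{generalized arithmetic progression} (GAP) of dimension $d$, with \emph{sides} $n_j$ and \emph{volume} $N=n_1\cdots n_d$. It is \emph{proper} if $|H|=N$. Taking out a common factor $\lambda\ge1$, we can always write
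\begin{equation}\label{f:H}
H=\{\lambda\varphi(x):\ x\in\Z^d,\ 0\le x_j<n_j\},\qquad \varphi(x)=r_0+r_1x_1+\dots+r_dx_d,
\end{equation}
where the $r_j$ are integers with $\gcd(r_0,r_1,\dots,r_d)=1$.

Congruences between vectors are taken coordinatewise, and $y_+=\max(y,0)$. The constants implied by $\ll$ do not depend on $d$ or on the progression. They may depend on the constants in Conjecture \ref{conj} and on the constant implied in the hypothesis of Theorem \ref{t:main}. Theorem numbers in \cite{SS} refer to the arXiv version.

\section{Preliminaries}

Our hypothesis is the same special case of the Uniformity Conjecture as in \cite{SS}.

\begin{conjecture}\label{conj}
For each $g\ge2$ there is a number $B_g$ such that every equation $v^k=f(u)$, with $k\ge2$ and $f\in\Z[u]$, that defines a curve of genus $g$ has at most $B_g$ rational solutions.
\end{conjecture}

For squares it enters only through the following observation, which is essentially \cite[Lemma 6]{SS}; compare \cite[Section 3]{CG}.

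\begin{lemma}\label{l:four}
Let $\alpha_1,\alpha_2,\alpha_3$ be distinct non-zero integers. There are at most $B_2$ numbers $\rho$ such that $\rho$, $\rho+\alpha_1$, $\rho+\alpha_2$, $\rho+\alpha_3$ are all squares of rationals.
\end{lemma}

\begin{proof}
Each such $\rho=u^2$ gives a rational point on $v^2=(u^2+\alpha_1)(u^2+\alpha_2)(u^2+\alpha_3)$. The sextic has distinct roots, so this curve has genus two.
\end{proof}

\section{Squares in generalized arithmetic progressions}

\begin{lemma}\label{l:main}
Let $H$ be a GAP with sides $n_1,\dots,n_d$ and volume $N$, and let $T$ be a positive integer with $T^2\le n_j$ for all $j$. Then every set $A$ of squares satisfies
\begin{equation}\label{f:main}
|A\cap H|\ll 4^d\,T^{2d}+7^d\,N^{3/4}\,T^{-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
For each element of $A\cap H$ choose one vector $x$ representing it in \eqref{f:H}, and let $X$ be the set of chosen vectors. Thus $|X|=|A\cap H|$ and $\varphi$ is injective on $X$.

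For each integer $t$ with $T<t\le 2T$, split $X$ into residue classes modulo $t^2$. We call the non-empty classes \emph{cells}, and regard cells with different $t$ as different. The sizes of all the cells add up to $T|X|$. The number $l=\gcd(t,\varphi(x))$ is constant on each cell, and we call it the \emph{level} of the cell. Put
\[
K=\prod_{j=1}^d 4T^2,\qquad D=\prod_{j=1}^d\frac{3n_j}{T^2},\qquad\text{so that}\qquad KD=12^dN .
\]

\emph{Step 1: there are at most $2TK/l^2$ cells of level $l$.}
If $\varphi(x)\equiv0\pmod l$ has a solution, then $\gcd(r_1,\dots,r_d,l)$ divides $r_0$ and so equals $1$. In that case $\varphi$ takes all values modulo $l$ equally often. Hence, for each of the at most $2T/l$ values of $t$ divisible by $l$, at most $t^{2d}/l\le K/l$ residue classes modulo $t^2$ satisfy $l\mid\varphi(x)$.

\smallskip
\emph{Step 2: the cells $C$ of level $l$ satisfy $\sum_C(|C|-3)_+^4\le B_2D^3$.}
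The sum is at most the number of tuples $(t,x^{(0)},\dots,x^{(3)})$ in which the $x^{(i)}$ are distinct points of one cell of modulus $t^2$ and level $l$. To such a tuple attach the numbers
\[
\rho=\frac{\lambda\varphi(x^{(0)})}{t^2},\qquad
\alpha_i=\frac{\lambda\varphi(x^{(i)})-\lambda\varphi(x^{(0)})}{t^2}\quad(i=1,2,3).
\]
We have $\alpha_i=\lambda(r_1z_1+\dots+r_dz_d)$, where $z=(x^{(i)}-x^{(0)})/t^2$ is an integer vector with $|z_j|<n_j/T^2$. There are at most $D$ such vectors. The $\alpha_i$ are distinct non-zero integers, and $\rho$ and the $\rho+\alpha_i$ are rational squares. So by Lemma \ref{l:four} there are at most $B_2D^3$ possibilities for $(\alpha_1,\alpha_2,\alpha_3,\rho)$.

These four numbers determine the tuple. Indeed, the fraction
\[
\frac{l\rho}{\lambda}=\frac{\varphi(x^{(0)})/l}{(t/l)^2}
\]
is in lowest terms, so it determines $t$. We then know all the values $\varphi(x^{(i)})$, and hence the points $x^{(i)}$.

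\smallskip
\emph{Step 3: summation.}
Since $|C|\le3+(|C|-3)_+$, H\"older's inequality and Steps 1 and 2 give
\[
T|X|\le\sum_{l\ge1}\left(\frac{6TK}{l^2}+\Big(\frac{2TK}{l^2}\Big)^{3/4}\big(B_2D^3\big)^{1/4}\right)\ll TK+(TKD)^{3/4}.
\]
Dividing by $T$ and using $12^{3/4}<7$, we get \eqref{f:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Here $N=|H|$. Let $T$ be the integer part of the smallest of the numbers $N^{3/(8d+1)},\sqrt{n_1},\dots,\sqrt{n_d}$. Since $\sqrt{n_j}\gg N^{1/(2d)}\ge N^{3/(8d+1)}$, we have
\[
N^{3/(8d+1)}\ll T\le N^{3/(8d+1)}.
\]
Both terms in \eqref{f:main} are therefore $\ll 7^dN^{6d/(8d+1)}$, and $\frac{6d}{8d+1}=\frac34-\frac3{32d+4}$.
\end{proof}

The same proof handles unequal sides.

\begin{theorem}\label{t:general}
Let $H$ be a GAP with sides $n_1,\dots,n_d$ and volume $N$. Let $1\le m\le d$ and $R=n_{m+1}\cdots n_d$, where $R=1$ if $m=d$. Suppose that $0<c\le1$ and $n_j\ge c\,(N/R)^{\frac{3}{8m+1}}$ for $j\le m$. Then every set $A$ of squares satisfies
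\[
|A\cap H|\ll c^{-1/4}\,7^m\,N^{\frac34}\left(\frac{R^{2m+1}}{N^{3/4}}\right)^{\frac1{8m+1}} .
\]
\end{theorem}

In \cite[Theorem 10]{SS} this bound is stated with $8^d$ in place of $7^m$, for proper $H$ with $n_j\gg N^{3/(4m+2)}$ for $j\le m$. That hypothesis implies ours, because $4m+2\le 8m+1$.

\begin{proof}
We first check that \eqref{f:main} holds whenever $T\le n_j$ for all $j$. Suppose that $T\le n_j<T^2$ for some $j$. Points of one cell then have the same $j$th coordinate, so in Step 2 the $j$th factor of $D$ can be replaced by $1$. In Step 1 we may restrict $x_j$ to the first $t\lceil n_j/t\rceil\le3n_j$ non-negative integers, which form a union of complete residue systems modulo $l$. So the $j$th factor of $K$ can be replaced by $3n_j$. After doing this for every such $j$ we still have $K\le4^dT^{2d}$ and $KD\le12^dN$, and Step 3 uses nothing more.

Now put $M=N/R$. The set $H$ is a union of $R$ translates of $P_1+\dots+P_m$, each a GAP of volume $M$. Apply \eqref{f:main} to each of them, with
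\[
T=\min\big\{n_1,\dots,n_m,\lfloor M^{3/(8m+1)}\rfloor\big\}\ge\tfrac c2\,M^{3/(8m+1)}.
\]
This gives $|A\cap H|\ll c^{-1/4}\,7^mR\,M^{6m/(8m+1)}$, which is the stated bound.
\end{proof}

\section{Higher powers}\label{s:higher}

For higher powers fewer than four points are needed. Put $s=3$ if $k=3$, and $s=2$ if $k\ge4$. For distinct non-zero integers $\alpha_1,\dots,\alpha_{s-1}$, the curve
\[
v^k=(u^k+\alpha_1)\cdots(u^k+\alpha_{s-1})
\]
has genus $4$ if $k=3$, and genus $(k-1)(k-2)/2\ge3$ if $k\ge4$. These curves also appear in \cite{SS}. By Conjecture \ref{conj}, there are $O_k(1)$ numbers $\rho$ for which $\rho$ and all the $\rho+\alpha_i$ are $k$th powers of rationals.

\begin{proof}[Proof of Theorem \ref{t:higher}]
Write the progression as in \eqref{f:H} with $d=1$, and let $X$ be the set of $x\in\{0,\dots,N-1\}$ for which $\lambda\varphi(x)$ is a $k$th power. Let $T$ be a positive integer. For $T<t\le2T$ split $X$ into cells modulo $t^k$. The level of a cell is now the largest $l$ such that $l\mid t$ and $l^k\mid\varphi(x)$; again this does not depend on the point $x$ of the cell.

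Since $\gcd(r_0,r_1)=1$, the congruence $\varphi(x)\equiv0\pmod{l^k}$ has at most one solution modulo $l^k$. Hence there are at most $(2T/l)^{k+1}$ cells of level $l$.

To distinct points $x^{(0)},\dots,x^{(s-1)}$ of a cell of modulus $t^k$ and level $l$ attach
\[
\rho=\lambda\varphi(x^{(0)})/t^k,\qquad \alpha_i=\lambda r_1\,(x^{(i)}-x^{(0)})/t^k\quad(1\le i<s).
\]
The $\alpha_i$ are distinct non-zero integers, and each has at most $2N/T^k$ possible values. Once they are fixed, $\rho$ has $O_k(1)$ possible values. By the maximality of $l$, no prime $p$ satisfies both $p\mid t/l$ and $p^k\mid\varphi(x^{(0)})/l^k$. So $t/l$ is the least positive integer $w$ with $w^k\rho/\lambda\in\Z$. For fixed $l$, the numbers $\rho$ and $\alpha_i$ therefore determine $t$ and the points. It follows that the cells $C$ of level $l$ satisfy
\[
\sum_C(|C|-s+1)_+^s\ll_k(N/T^k)^{s-1}.
\]
As in Step 3, H\"older's inequality gives
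\[
T|X|\ll_k\sum_{l\ge1}\left(\frac{T^{k+1}}{l^{k+1}}+\Big(\frac{TN}{l^{k+1}}\Big)^{1-1/s}\right)\ll_k T^{k+1}+(TN)^{1-1/s}.
\]
Taking $T=\lfloor N^{(s-1)/(sk+1)}\rfloor$, we obtain $|X|\ll_k N^{k(s-1)/(sk+1)}$. The exponent equals $\frac35$ for $k=3$, and $\frac{k}{2k+1}=\frac12-\frac1{4k+2}$ for $k\ge4$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BGP} E.~Bombieri, A.~Granville and J.~Pintz, \emph{Squares in arithmetic progressions}, Duke Math. J. 66 (1992), 369--385.

\bibitem{BZ} E.~Bombieri and U.~Zannier, \emph{A note on squares in arithmetic progressions, II}, Atti Accad. Naz. Lincei Cl. Sci. Fis. Mat. Natur. Rend. Lincei (9) Mat. Appl. 13 (2002), 69--75.

\bibitem{CHM} L.~Caporaso, J.~Harris and B.~Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. 10 (1997), 1--35.

\bibitem{CG} J.~Cilleruelo and A.~Granville, \emph{Lattice points on circles, squares in arithmetic progressions and sumsets of squares}, in: Additive Combinatorics, CRM Proc. Lecture Notes 43, Amer. Math. Soc., 2007, 241--262.

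\bibitem{CMY} E.~Croot, J.~Mao and C.~H.~Yip, \emph{Hilbert cubes in sets with arithmetic properties}, arXiv:2603.14654.

\bibitem{Kr} A.~Kravatskiy, \emph{Rudin's conjecture on squares in arithmetic progressions from the $abc$ conjecture}, arXiv:2611.37753.

\bibitem{Ru} W.~Rudin, \emph{Trigonometric series with gaps}, J. Math. Mech. 9 (1960), 203--227.

\bibitem{SS} I.~D.~Shkredov and J.~Solymosi, \emph{The Uniformity Conjecture in additive combinatorics}, SIAM J. Discrete Math. 35 (2021), 307--321; arXiv:2005.11559.

\bibitem{Tu} G.~C.~Turcas, \emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, arXiv:2612.13015.

\end{thebibliography}

\end{document}
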